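# Explicit Bounds on the Characteristic Length, and the Absence of a Dominant Knot, among SAPs on a Cubic Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** The probability that an $N$-step self-avoiding polygon (SAP) on the simple cubic lattice has knot type $K$ decays exponentially, on a scale $N(K)$ called the characteristic length. Simulations put $N(\emptyset)$ near $2\times10^5$ for the trivial knot, while the published proofs show only that it is finite. We prove that $7<N(\emptyset)\le N(K)<2\times10^{45}$ for every $K$. We also bound the knotting probability uniformly in the knot type: for some $\theta>0$ and all large $N$, no knot type has probability above $\exp(-N^\theta)$.

## 1 Introduction

A ring polymer in a good solvent has excluded volume and cannot change its knot type. A basic model with both features is an SAP in $\mathbb Z^3$ with a prescribed knot. Let $c_N$ be the number of $N$-step SAPs up to translation, with $N$ even, and let $c_N(K)$ count those of knot type $K$. The *knotting probability* is $P_K(N)=c_N(K)/c_N$. Put

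$$
\mu=\lim_{N\to\infty} c_N^{1/N},\qquad \mu(K)=\limsup_{N\to\infty} c_N(K)^{1/N},\qquad \frac1{N(K)}=\log\frac{\mu}{\mu(K)} .
$$

We first recall the numerical results. Data are usually fitted to the formula of Deguchi and Tsurusaki [1],

$$
P_K(N)\simeq C(K)N^{m(K)}e^{-N/N(K)} . \tag{1.1}
$$

Yao, Matsuda, Tsukahara, Shimamura and Deguchi [2] obtained $N(\emptyset)=(2.5\pm0.3)\times10^5$ from polygons of at most 3000 steps. They concluded that the trivial knot dominates below this length, and suggested that the trefoil then takes over. Baiesi, Orlandini and Stella [3] refined the value to $210400\pm1300$. A recent off-lattice study [4] finds that the numbers of prime summands are nearly Poisson distributed.

Much less has been proved. Sumners and Whittington [5] and Pippenger [6] showed that $N(\emptyset)<\infty$. Soteros, Sumners and Whittington [7] showed that $\mu(\emptyset)\le\mu(K)<\mu$ for each fixed $K$. These proofs use Kesten's pattern theorem [8], which is qualitative; see [9] for a recent treatment. Sharper results hold in the $2\times1$ tube [10]. For the full lattice we know of no published numerical upper bound on $N(K)$. Madras [11] showed that the commonest knot type is only subexponentially rare, so the exponential decay cannot be uniform in $K$.

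Our main results are the following. Neither assumes (1.1).

**Theorem 1.** *For every knot type $K$,*
$$
7<N(\emptyset)\le N(K)<2\times10^{45}.
$$

**Theorem 2.** *There are constants $\theta,C>0$ such that, for all large even $N$,*
$$
\exp\left(-CN/\sqrt{\log N}\right)\le\max_K P_K(N)\le\exp(-N^\theta).
$$

The upper bounds are the substance of both theorems. The first makes the exponential decay effective. The second shows that no knot type dominates at large $N$, even if it may depend on $N$. The lower bound in Theorem 1 is elementary, and that in Theorem 2 is a quantitative form of Madras's argument.

The window in Theorem 1 is very wide, and it does not sharpen the Monte Carlo value. We also do not prove the conjectured equality $N(K)=N(\emptyset)$.

Our method avoids the pattern theorem. We show that every $n$-step walk has at least of order $n^{2/3}$ places on its surface where a knot can be inserted. The entropy gained there outweighs the entropy lost in the unfolding of Hammersley and Welsh [12].

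Section 2 constructs the insertions. Section 3 proves the upper bound on $N(K)$, and Section 4 proves Theorem 2. Appendix A checks the properties of the inserted trefoil. Appendix B proves $N(\emptyset)>7$. The middle inequality of Theorem 1 is from [7].

## 2 The exposed sites of a walk

### 2.1 Previous results on SAW and SAP

Sites are written $(x,y,z)$, and distances are $\ell^1$ distances. A self-avoiding walk (SAW) of $n$ steps is a *bridge* if $x_0<x_i\le x_n$ for $1\le i\le n$. Its *span* is $x_n-x_0$. Let $b_n$ count bridges up to translation. We use the bounds [13, Chapters 1 and 3]

$$
b_n\le\mu^n,\qquad \mu^Ne^{-C\sqrt N}\le c_N\le2\mu^N\quad(N\ge4\text{ even}), \tag{2.1}
$$

and the rigorous bound $\mu\le4.7387$ of Pönitz and Tittmann [14]. Throughout, $C$ denotes an absolute constant whose value may change.

By the Loomis–Whitney inequality [15], any set of $n$ sites has a projection along some coordinate axis with at least $n^{2/3}$ points. Madras [16] used projections in this way to count joinings of lattice clusters.

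From knot theory [17] we need the uniqueness of the prime decomposition and the additivity of the genus under connected sum.

### 2.2 The insertion of an excursion

Fix an integer $R\ge2$ and put $r=3R-1$. Let $\omega$ be a SAW or an SAP. A site $p$ is *exposed* if its distance from $\omega$ is exactly $r$ and no end of $\omega$ is at that distance. Write $d(\cdot)$ for the distance from $p$.

A walk may touch the empty ball around $p$ only at corners, so one cannot always pull an edge into the ball. The next lemma shows that one other move is enough.

**Lemma 1.** *If $p$ is exposed, there is a site $u$ with $d(u)=r+1$ and with two distinct neighbours $v,v'$ at distance $r$ from $p$, such that $uv$ is an edge of $\omega$ and either*

*(a) $v'$ is not on $\omega$, or*

*(b) $uv'$ is also an edge of $\omega$.*

*Proof.* Take $p=0$. Call a neighbour of a site *inner* or *outer* according as it is nearer to or farther from $p$. A site $u$ with $\nu(u)$ nonzero coordinates has exactly $\nu(u)$ inner neighbours.

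Let $A\ne\emptyset$ be the set of sites of $\omega$ with $d=r$. Let $U$ be the set of sites joined to $A$ by an edge of $\omega$. Every site of $A$ has two edges, and both lead outwards.

Suppose the lemma fails. Since (b) never holds, each $u\in U$ is joined to only one site of $A$, so $|U|=2|A|$. Since (a) never holds, all inner neighbours of each $u\in U$ lie in $A$.

Let each $u\in U$ give mass $1/\nu(u)$ to each of its inner neighbours. Then $A$ receives total mass $2|A|$. A site $v\in A$ receives

- at most $1$ if $\nu(v)=3$;
- at most $\frac22+\frac23=\frac53$ if $\nu(v)=2$;
- at most $1+j/2$ if $\nu(v)=1$, where $j\le4$ counts its outer neighbours in $U$ with $\nu=2$.

In the last case take, for instance, $v=(r,0,0)$. If $(r,1,0)\in U$, then $(r-1,1,0)\in A$. Thus $v$ has $j$ companions in $A$ with $\nu=2$. Since $r\ge3$, different sites $v$ have different companions. Together, $v$ and its companions receive at most

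$$
1+\frac j2+\frac{5j}3<2(1+j).
$$

Every other site of $A$ receives less than $2$. So the total is less than $2|A|$, a contradiction. ∎

An *excursion of radius $R$* is a SAW from $(-R,0,0)$ to $(-R+1,-1,0)$ that stays within distance $R$ of the origin.

**Lemma 2.** *An excursion of radius $R$ with $\ell$ steps can be inserted at any exposed site $p$, by either of two lattice isometries that differ by a reflection. The length of $\omega$ increases by $\ell$ or $\ell+2$, and nothing changes beyond distance $r+1$ from $p$. The insertion can be undone if the isometry is known.*

*Proof.* Take $u,v,v'$ from Lemma 1 and put $w=v+v'-u$. Then $d(w)=r-1=3R-2$. Hence some coordinate unit vector $e_0$, with a suitable sign, satisfies $(w-p)\cdot e_0\ge R$. Put $q=w-Re_0$. Then $d(q)=r-1-R$, so the ball of radius $R$ about $q$ contains no site of $\omega$.

The vectors $v-w$ and $v'-w$ are perpendicular. Both lead outwards from $w$, so neither is $-e_0$. At least one of them is therefore perpendicular to $e_0$. Call it $e_1$, and call the other $e_2$.

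Two lattice isometries send the origin to $q$, the direction $-x$ to $e_0$, and the direction $-y$ to $e_1$. Either one places the excursion in the empty ball, running from $w$ to $w-e_0+e_1$. Join these ends to $w+e_2$ and $w+e_1$ respectively. This gives a path of $\ell+2$ steps between $v$ and $v'$.

In case (a), replace the edge $uv$ by the edge $uv'$ and this path. In case (b), replace the edges $vu$ and $uv'$ by this path.

Conversely, the isometry determines $w$ and the pair $\{v,v'\}$, and hence $u$. The site $u$ is on the new walk in case (a), where it is joined to $v'$, and is absent in case (b). So $\omega$ can be recovered. ∎

### 2.3 The number of exposed sites

Call exposed sites *separated* if their mutual distances are at least $2r+3$. Insertions at separated sites take place in disjoint balls, so they can be made independently. Put $I=(r+1)^2+(r+2)^2$.

**Lemma 3.** *Let $S\subset\mathbb Z^2$ be the projection of a part of $\omega$ along an axis, and let $S^+$ be the set of points within distance $r$ of $S$. There are at least $|S^+|/I$ lines parallel to that axis, through points of $S^+$, at mutual distances at least $2r+3$. Each contains a site at distance exactly $r$ from $\omega$.*

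*Proof.* The vectors $(r+2,r+1)$ and $(-r-1,r+2)$ generate a square sublattice of index $I$. They have $\ell^1$ norm $2r+3$. Every nonzero vector of the sublattice other than these and their negatives has Euclidean length at least $\sqrt{2I}>2r+3$.

Some coset of the sublattice contains at least $|S^+|/I$ points of $S^+$. Along the line through such a point, the distance to $\omega$ is somewhere at most $r$, changes by at most one per step, and tends to infinity. It therefore takes the value $r$. ∎

In particular, every $N$-step SAP has at least $N^{2/3}/I$ separated exposed sites.

## 3 The characteristic length $N(K)$

### 3.1 A method of bounding the knotting probability

In this section $R=4$, so $r=11$ and $I=313$. Let $W=(W_0,\dots,W_{28})$ be the following excursion.

| Indices | Sites |
|---|---|
| 0–2 | $(-4,0,0),\ (-3,0,0),\ (-2,0,0)$ |
| 3 | $(-1,0,0)$ |
| 4–10 | $(0,0,0),\ (0,1,0),\ (0,1,1),\ (0,1,2),\ (0,0,2),\ (0,-1,2),\ (0,-1,1)$ |
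| 11–14 | $(-1,-1,1),\ (-1,-1,0),\ (-1,-1,-1),\ (-1,0,-1)$ |
| 15–18 | $(-1,1,-1),\ (-1,1,0),\ (-1,1,1),\ (-1,0,1)$ |
| 19 | $(0,0,1)$ |
| 20–23 | $(1,0,1),\ (1,-1,1),\ (1,-2,1),\ (1,-2,0)$ |
| 24–28 | $(0,-2,0),\ (-1,-2,0),\ (-2,-2,0),\ (-2,-1,0),\ (-3,-1,0)$ |

The part $T=(W_3,\dots,W_{19})$ is a tight trefoil, of the kind used in [5]. A *copy* of $T$ is a subwalk congruent to $T$, traversed in either direction. Appendix A proves the following properties.

**Lemma 4.**

1. *An SAP of knot type $K$ contains at most $g(K)$ edge-disjoint copies of $T$, where $g$ is the genus.*
2. *A plane $x=h+\frac12$, with $h\in\mathbb Z$, that meets a copy of $T$ meets it at least twice.*
3. *Only the identity isometry maps the path $T$ onto itself.*
4. *If $W$ is inserted at separated exposed sites of a SAW with no copy of $T$, then the only copies in the result are the inserted ones.*

Let $f_n$ count the $n$-step SAWs from the origin with no copy of $T$. Cut an $N$-step SAP of type $K$ into $k=\lfloor N/n\rfloor$ stretches of $n$ steps and a remainder. By Lemma 4(1), at most $g(K)$ stretches contain a copy. Therefore, for $N>n$,

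$$
c_N(K)\le6^n\sum_{i\le g(K)}\binom ki6^{ni}f_n^{\,k-i}.
$$

Letting $N\to\infty$ gives

$$
\mu(K)\le f_n^{1/n}\qquad\text{for every }n. \tag{3.1}
$$

It is thus enough to bound $f_n$ at a single value of $n$.

### 3.2 The unfolded walks

We recall the unfolding of [12]; see also [13, Section 3.1]. Cut an $n$-step SAW at the last time that $x$ is minimal. Reverse the first part and put one extra $+x$ step in front of it. Each of the two parts now stays strictly to the right of its starting point.

Cut each part at its last maximum of $x$, cut the remainder at its last minimum, and so on. The pieces are bridges or reflected bridges, and within each part their spans strictly decrease. Reflect them where needed and concatenate them all. The result is a bridge $\beta$ of $n+1$ steps, whose span $D$ is the sum of all the spans.

The original SAW is determined by $\beta$ and the two sets of spans. For any $s>0$, the number of pairs of sets of positive integers with total sum $D$ is at most

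$$
e^{sD}\prod_{j\ge1}(1+e^{-sj})^2\le\exp\left(sD+\frac{\pi^2}{6s}\right). \tag{3.2}
$$

Here we used $\int_0^\infty\log(1+e^{-t})\,dt=\pi^2/12$.

Place $\beta$ so that it starts in the plane $x=0$. Add a straight tail of 24 steps in the $x$ direction at each end, and call the resulting bridge $\beta^+$. It has $n+49$ steps.

Each tail step, and the first step of each piece, crosses a plane $x=h+\frac12$ that no other step of $\beta^+$ crosses. By Lemma 4(2), a copy of $T$ contains none of these steps. So if the original SAW has no copy of $T$, neither has $\beta^+$.

**Lemma 5.** *The bridge $\beta^+$ has a set of $E(\beta)$ separated exposed sites, all with $-11\le x\le D+11$, where*

$$
313\,\bigl(E(\beta)+2\bigr)\ge\max\{n^{2/3},\,23D\}.
$$

*Proof.* Apply Lemma 3 to $\beta^+$, with $S$ a projection of $\beta$. Some axis gives $|S^+|\ge n^{2/3}$. The $z$ axis gives $|S^+|\ge23D$, because $S^+$ then has at least 23 points for each $x\in\{0,\dots,D\}$. Use whichever axis gives the larger set.

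For the $y$ or $z$ axis, every chosen line has $-11\le x\le D+11$. For the $x$ axis, discard the lines that pass within distance 11 of a tail; there are at most two. On every other line the chosen site is at distance 11 from $\beta$, so the same bounds on $x$ hold. In all cases the ends of $\beta^+$ are at distance at least 13 from the chosen sites. ∎

### 3.3 The number of walks without tight trefoils

Let $n\ge50$, and let $\mathcal B$ be the set of bridges $\beta$ obtained from the walks counted by $f_n$. For each $\beta\in\mathcal B$ fix the sites of Lemma 5, and fix a choice in Lemmas 1 and 2 at each site.

At each site, either do nothing or insert one of the two mirror images of $W$. An insertion adds 28 or 30 steps. All new sites have $-22\le x\le D+22$, so the result is again a bridge.

This construction is injective. By Lemma 4(4), the copies of $T$ in the result are exactly the inserted ones. By Lemma 4(3), each copy determines its isometry. Lemma 2 then recovers $\beta^+$ and all the choices.

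Since $E(\beta)\le n+50$, each result has at most $62n$ steps. Give a bridge of $m$ steps the weight $\mu^{-m}$, and put $\delta=2\mu^{-30}$. By (2.1),

$$
\sum_{\beta\in\mathcal B}\mu^{-(n+49)}(1+\delta)^{E(\beta)}\le\sum_{m=1}^{62n}b_m\mu^{-m}\le62n. \tag{3.3}
$$

The bound $\mu\le4.7387$ gives $\delta>1.07\times10^{-20}$. Hence $\log(1+\delta)\ge313\gamma$, where

$$
\gamma=3.4\times10^{-23}.
$$

Take the weighted mean of the two bounds in Lemma 5, with weights $\frac34$ and $\frac14$. Since $(1+\delta)^2\le2$, we get

$$
(1+\delta)^{E(\beta)}\ge\tfrac12\exp\left(\tfrac34\gamma n^{2/3}+\tfrac{23}4\gamma D\right). \tag{3.4}
$$

Now choose $s=23\gamma/4$ in (3.2). The term $sD$, which is the cost of unfolding, is then paid for by the last term in (3.4). Combining (3.2)–(3.4),

$$
f_n\le\sum_{\beta\in\mathcal B}e^{sD(\beta)+\pi^2/(6s)}
\le124\,n\,\mu^{n+49}\exp\left(\frac{2\pi^2}{69\gamma}-\frac34\gamma n^{2/3}\right). \tag{3.5}
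$$

Take $n=2.7\times10^{67}$, so that $n^{2/3}=9\times10^{44}$. Then

$$
\tfrac34\gamma n^{2/3}=2.295\times10^{22},\qquad
\frac{2\pi^2}{69\gamma}<8.5\times10^{21},\qquad
\log(124\,n\,\mu^{49})<240 .
$$

By (3.1) and (3.5),

$$
\frac1{N(K)}\ge\frac{1.44\times10^{22}}{2.7\times10^{67}}>5\times10^{-46}.
$$

This proves the upper bound in Theorem 1. ∎

## 4 A consequence for the commonest knot

### 4.1 The upper bound

We show that a typical SAP contains many sealed boxes whose contents can be changed freely. Resampling such contents goes back to Kesten [8]; compare the shells of [18].

**Cages.** Let $a$ be a large odd constant, let $k$ be a large integer, and put

$$
Q=\{0,\dots,ak\}\times\{0,\dots,a\}^2 .
$$

The boundary sites of $Q$ form its *wall*, and the other sites form its *inside*.

The wall has a Hamiltonian cycle $H$. Indeed, its two end sections are squares with an even number of sites per side, and these have Hamiltonian cycles. Its other sections are rings. All these cycles contain the two edges at a chosen corner. Merge consecutive cycles by exchanging two parallel edges for the two rungs between them, using the two corner edges alternately.

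Choose an edge $\sigma$ of $H$ in the face $x=ak$, away from the rim. Choose an edge $\sigma'$ of $H$ in the face $x=0$, parallel to the $y$ axis. A *filling* is a SAW that joins the ends of $\sigma$ through the inside of $Q$. Its knot type is that of the polygon it forms with $\sigma$.

Two-bridge knots are prime, and one with $k$ crossings has a four-plat diagram with $k$ crossings [17]. If $a$ is large enough, each such knot is therefore the type of a filling, and every filling has at most $Ck$ steps. Up to mirror image there are at least $2^k/C$ such knots [19].

Hence, for some $\ell\le Ck$, there are $2M$ fillings of $\ell$ steps, with $M=\lfloor2^{k/2}\rfloor$, whose types are prime and distinct even up to mirror image. Group these *special* fillings into $M$ pairs.

A *cage* is a walk congruent to $H$ with $\sigma'$ removed and $\sigma$ replaced by any filling of $\ell$ steps. All cages have the same length $L\le Ck$. From now on put

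$$
k=\lfloor\varepsilon\log N\rfloor,\qquad j=\lceil N^{3/5}\rceil,
$$

where $\varepsilon>0$ is a small constant.

**Most SAPs have many cages.** Let $B$ count the $N$-step SAPs with fewer than $j$ cages.

Fix one cage and attach two parallel straight legs, in the direction $-x$, at the ends of $\sigma'$. After a translation this is an excursion whose radius and length are at most $Ck$. By Lemma 3, every SAP has $E\ge N^{2/3}/(Ck^2)$ separated exposed sites for this radius. Insert the excursion at any $j$ of them in an SAP counted by $B$.

Every new cage shares an edge with an inserted path, so the result has at most $Ckj$ cages. To undo the construction we choose $j$ of them, and one of at most 48 isometries for each. This gives at most $(Ck)^j$ possibilities. By (2.1),

$$
B\,(E/j)^j\le B\binom Ej\le(Ck)^j\sum_{N'\le N+Ckj}c_{N'}\le(Ck)^j\mu^{N+Ckj}.
$$

For small $\varepsilon$ and large $N$ it follows that

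$$
B\le\mu^N\left(Ck^3\mu^{Ck}N^{-1/15}\right)^j\le\mu^Ne^{-j}. \tag{4.1}
$$

**Resampling the fillings.** Give each SAP a root and an orientation, so that there are $2Nc_N$ objects. Mark the first $\lfloor N/L\rfloor$ consecutive stretches of $L$ steps after the root.

If an SAP has at least $j$ cages, then averaging over roots shows that, for some root, at least $j/(2L)$ marked stretches are cages. For large $N$ this number exceeds $N^{11/20}$.

Divide the rooted SAPs with that many marked cages into classes, whose members differ only in the fillings of their marked cages. A cage occupies its whole wall, and the rest of the SAP is too long to fit inside it. So no other part of the SAP enters its inside, and different marked cages have disjoint insides. For a uniformly chosen member of a class, the fillings are therefore independent and uniform. Each contributes its knot type as a summand.

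For each marked cage fix an identification of its box with $Q$. If $\varepsilon$ is small, each special filling has probability at least $6^{-\ell}\ge N^{-1/20}$. Thus all $M$ pairs are represented, except with probability at most $Me^{-\sqrt N}$.

Now reveal every filling that is not special, and reveal only the pair of each special filling. The remaining choices are independent fair coin tosses.

Count prime summands up to mirror image and orientation. By uniqueness of the prime decomposition, having type $K$ prescribes, for each pair, how many cages contain its first member. For a represented pair this has probability at most $\frac12$, independently of the other pairs.

Combining this with (4.1) and (2.1), we obtain for every $K$

$$
P_K(N)\le e^{-j+C\sqrt N}+2N\left(Me^{-\sqrt N}+2^{-M}\right).
$$

Since $N^{\varepsilon/3}\le M\le N$ for large $N$, the upper bound of Theorem 2 follows with $\theta=\varepsilon/4$. ∎

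### 4.2 The lower bound

We follow the counting argument of Madras [11], with a block length that grows with $N$.

Two SAPs can be joined across a plane $x=\text{const}$, after rotating the second about the $x$ axis if necessary. The result is a connected sum. For given lengths this map is at most two-to-one; compare [13, Theorem 3.2.3].

Let $m$ be an even integer nearest to $\frac14\log N$, and let $t=\lfloor N/m\rfloor-1$. Start from a fixed unknotted SAP of $N-tm$ steps, and attach $t$ arbitrary SAPs of $m$ steps. This gives at least $(c_m/2)^t$ different SAPs.

The resulting knot depends only on how many blocks have each oriented knot type. There are at most $2c_m\le CN^{2/5}$ such types. So at most $N^{2c_m}\le e^{\sqrt N}$ knots arise. By (2.1), one of them satisfies

$$
c_N(K)\ge\mu^{N-2m}\exp\left(-CN/\sqrt m-\sqrt N\right).
$$

Dividing by $c_N\le2\mu^N$ completes the proof of Theorem 2. ∎

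## Appendix A The properties of the tight trefoil

We prove Lemma 4. Note first that

- $W_3$ is adjacent to $W_4,W_{12},W_{14},W_{16},W_{18}$;
- $W_{19}$ is adjacent to $W_{18},W_{10},W_8,W_6,W_4$.

Thus each end of a copy of $T$ has five neighbours on that copy. A walk that continues past the end must use the sixth neighbour, and so goes straight on.

**(1)** The unit cubes centred at the sites of $T$ form two plates. One is a $3\times3$ square, and the other is such a square without a corner cell. They meet in a disc, so their union is a ball. An SAP containing $T$ meets this ball only in $T$ and two half-edges.

View the arc from $x=+\infty$. Lead its first end underneath the plates to $z=-\infty$, and its last end above them to $z=+\infty$. After a small perturbation there are three crossings, near $(y,z)=(0,-1)$, $(1,\frac12)$ and $(0,2)$. The arc meets them twice in this order, alternately under and over. It is therefore a trefoil.

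Edge-disjoint copies could share only an end, which would then have ten neighbours. So they are site-disjoint, and their balls have disjoint interiors. Each copy contributes a trefoil summand, which has genus one.

**(2)** With repetitions omitted, the three coordinates along $T$ are

$$
x:\ -1,0,-1,0;\qquad y:\ 0,1,0,-1,0,1,0;\qquad z:\ 0,1,2,1,0,-1,0,1 .
$$

In each sequence, every half-integer that is crossed is crossed at least twice.

**(3)** An isometry that preserves the direction of $T$ fixes all its sites. It is the identity, because $T$ is not planar. An isometry that reverses $T$ would exchange its first and last edges, and hence the planes $x=-1$ and $x=0$. These contain nine and eight sites of $T$, so this is impossible.

**(4)** Every copy in the new walk contains a new site. New sites come in runs of at least 29, while a copy has 17 sites. So one end of the copy is a new site. At that site the walk goes straight, and it visits all six neighbours within 15 steps before or after. We check which new sites can satisfy this.

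Among $W_1,\dots,W_{27}$, the walk goes straight only at $W_3$, at $W_{19}$, and at the sites in the table below. Each listed site has a neighbour that lies within distance 4 of the origin and is not on $W$. That neighbour is unvisited.

| Index | Unvisited neighbour | Index | Unvisited neighbour |
|---|---|---|---|
| 1 | $(-3,1,0)$ | 14 | $(0,0,-1)$ |
| 2 | $(-2,1,0)$ | 16 | $(-2,1,0)$ |
| 6 | $(1,1,1)$ | 21 | $(1,-1,0)$ |
| 8 | $(1,0,2)$ | 24 | $(0,-1,0)$ |
| 12 | $(0,-1,0)$ | 25 | $(-1,-2,1)$ |

The site $W_{28}$ is adjacent to $W_1$, which is 27 steps away. In the notation of Lemma 2, the sites $W_0=w$ and $w+e_1$ are adjacent and are 29 steps apart. If $w+e_2$ is new, the walk turns there, between $u$ and $w$.

Only $W_3$ and $W_{19}$ remain. At each of them, five neighbours are visited on the side of the inserted copy. So any copy ending there is the inserted one. ∎

## Appendix B A lower bound on $N(\emptyset)$

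Let $h_m$ count the $m$-step SAWs from the origin that begin with a $+x$ step and have no $-x$ step. Such a walk is a sequence of $+x$ steps, each followed by a planar SAW. Hence

$$
\sum_{m\ge1}h_m\zeta^m=\sum_{i\ge1}\bigl(\zeta\chi(\zeta)\bigr)^i,
$$

where $\chi$ is the generating function of SAWs on the square lattice. Its first coefficients are $1,4,12,36,100,284,780,2172,5916$ [13]. They give $\chi(0.243)>4.127$, so $\zeta\chi(\zeta)>1$ at $\zeta=0.243$. Therefore $\limsup h_m^{1/m}\ge1/0.243$.

Fix $m$. At least $h_m/(2m+1)^3$ of these walks have the same displacement. Form two chains, each of $t$ such walks, starting at $(0,0,0)$ and $(0,2m+1,0)$. At any level $x\ge1$, both chains are in blocks with the same index, and the starting points of these blocks are $2m+1$ apart. So the chains are disjoint.

Join their starting points by a straight segment. Extend both chains by one $+x$ step, and join their final points in the same way. The resulting SAP has $2tm+4m+4$ steps. It consists of two arcs that are monotone in $x$, so it is unknotted.

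Letting $t\to\infty$ gives $\mu(\emptyset)\ge\bigl(h_m/(2m+1)^3\bigr)^{1/m}$ for every $m$. Hence $\mu(\emptyset)\ge1/0.243$, and

$$
N(\emptyset)\ge\frac1{\log(4.7387\times0.243)}>7 .
$$

This completes the proof of Theorem 1. ∎

## References

1. T. Deguchi and K. Tsurusaki, Phys. Rev. E **55** (1997) 6245.
2. A. Yao, H. Matsuda, H. Tsukahara, M. K. Shimamura and T. Deguchi, *On the dominance of trivial knots among SAPs on a cubic lattice*, arXiv:cond-mat/0103365.
3. M. Baiesi, E. Orlandini and A. L. Stella, *The entropic cost to tie a knot*, arXiv:1003.5134.
4. J. Cantarella, T. Deguchi, H. Schumacher, C. Shonkwiler and E. Uehara, *Random knotting in very long off-lattice self-avoiding polygons*, arXiv:2601.04102.
5. D. W. Sumners and S. G. Whittington, J. Phys. A **21** (1988) 1689.
6. N. Pippenger, Discrete Appl. Math. **25** (1989) 273.
7. C. E. Soteros, D. W. Sumners and S. G. Whittington, Math. Proc. Camb. Phil. Soc. **111** (1992) 75.
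8. H. Kesten, J. Math. Phys. **4** (1963) 960.
9. G. R. Grimmett, *SAWs, trails, kites, patterns*, arXiv:2611.00816.
10. N. R. Beaton, K. Ishihara, M. Atapour, J. W. Eng, M. Vazquez, K. Shimokawa and C. E. Soteros, *Entanglement statistics of polymers in a lattice tube and unknotting of 4-plats*, arXiv:2204.06186.
11. N. Madras, *Adsorption of lattice polymers with quenched topologies*, arXiv:2203.13338.
12. J. M. Hammersley and D. J. A. Welsh, Quart. J. Math. Oxford **13** (1962) 108.
13. N. Madras and G. Slade, *The Self-Avoiding Walk*, Birkhäuser, 1993.
14. A. Pönitz and P. Tittmann, Electron. J. Combin. **7** (2000) R21.
15. L. H. Loomis and H. Whitney, Bull. Amer. Math. Soc. **55** (1949) 961.
16. N. Madras, J. Stat. Phys. **78** (1995) 681.
17. G. Burde and H. Zieschang, *Knots*, de Gruyter, 1985.
18. H. Duminil-Copin, A. Glazman, A. Hammond and I. Manolescu, Ann. Probab. **44** (2016) 955.
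19. C. Ernst and D. W. Sumners, Math. Proc. Camb. Phil. Soc. **102** (1987) 303.
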